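# Exact laws for precursors and aftershocks in hierarchical sandpiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that self-organized criticality can coexist with a critical point at each great earthquake, in a stationary automaton on a hierarchical fault network of dimension $D=\log_2 3$. Earthquake sizes follow a Gutenberg–Richter law with exponent $1+D/2\simeq1.79$. Aftershocks obey Omori's law, with $p=1-D/2$ over the network and $p=1$ along the main rupture. The Benioff strain of the precursors obeys, in individual cycles, a time-to-failure law with exponent $m=D-1\simeq0.585$ and an explicit, nonconstant log-periodic factor. The correlation length diverges, and main shocks can be forecast with a vanishing alarm time. The automaton differs from that of Huang, Saleur, Sammis and Sornette only in its failure rule. For their rule we prove the same Gutenberg–Richter exponent, but also that the activity before at least four main shocks out of five is stationary, up to an exponentially small error.

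---

Seismicity has been described both as a stationary self-organized critical state [1] and as a succession of approaches to a critical point, each ending in a great earthquake [2]. Huang, Saleur, Sammis and Sornette [3] argued that both pictures hold in a dissipative version of the fractal automaton of [4]. Their simulations gave a Gutenberg–Richter exponent $1.8\pm0.1$ and an Omori exponent $p\simeq0.9$. The cumulative Benioff strain before a main shock at $t_c$ was fitted by

$$A-B(t_c-t)^m\,[1+C\cos\omega\ln(t_c-t)],\tag{1}$$

with $m$ mostly between $0.2$ and $0.6$ and $\omega$ between $6$ and $12$.

Later evidence from automata has also been numerical [5]. Analytical derivations of time-to-failure laws treat a single approach to failure [6,7], or branching models in which the Gutenberg–Richter and Omori laws are inputs [8]. Log-periodic aftershocks have been obtained in mean-field theory [9]. Recent theorems establish power-law avalanches in stationary sandpiles, including hierarchical ones [10], and prediction curves have been computed for the directed sandpile [11], but these results do not concern (1). Moreover, fitting can produce a spurious acceleration in catalogues that contain none [12].

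Our purpose is to decide the question of coexistence by proof. We first solve an automaton in which the size distribution, the Omori decay, the time-to-failure law and its log-periodicity all follow from threshold dynamics in one stationary state. To our knowledge this is the first such proof. We then show that the failure rule of [3] had to be changed to obtain it.

Three ingredients are common to both automata.

*(i) Geometry.* A square of side $2^{K+1}$ is cut in four. The upper right quadrant is a cell, and the other three are cut in the same way, down to cells of unit side. The unit squares left over stay empty. Level $k=0,\dots,K$ thus has $3^{K-k}$ cells of side $\ell_i=2^k$ and area $A_i=4^k$, and $D=\log_2 3$. The three *children* of a cell are the largest cells of its three companion quadrants. The largest cell is called $o$ and has side $L=2^K$. Its failures are the main shocks.

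*(ii) Loading.* Particles drop on the cells as independent Poisson processes of rates $A_i$.

*(iii) Thresholds.* Cell $i$ has threshold $H_i=hA_i$, where $h=4n$ and $n\ge2$ is an integer.

The size $E$ of a cascade is the total area broken, counted with multiplicity, and its Benioff strain is $\sqrt E$. From here on $C$ and $c$ denote positive constants independent of $K$, and $\asymp$ means equality up to such constants.

Our *reset rule* is as follows. A cell breaks when a drop lands on it and leaves it with at least $H_i$ particles. It is then emptied, and each child receives $H_i/4$ particles. Complete stress drop has been used in [13], and transfer along a tree in [14].

Since $H_i/4$ is the threshold of a child, each child breaks at its next drop. This provides a delay mechanism with no new parameter. Counting drops from the latest failure of its parent, a cell breaks exactly at the drops numbered

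$$1,\quad H_i+1,\quad 2H_i+1,\ \dots\tag{2}$$

We call the first of these failures *triggered* and the others *spontaneous*. The cell $o$ breaks spontaneously at every $H_o$-th drop, so the mean cycle lasts $h$. Starting from $o$, rule (2) constructs the unique stationary state level by level.

An *earthquake* is a spontaneous failure together with the cascade that it sends through all descendants of the cell. At level $k$ its size is $E_k=4^{k+1}-3^{k+1}$. If two cascades merge, each is assigned its full size. As in [3], a precursory cascade counts as one event, while in an aftershock sequence every breakdown counts.

Let a main shock occur at time $0$ and the next one at $t_c$. Let $\tau_i$ be the time at which the first one's cascade breaks cell $i$, with $\tau_o=0$. Let $\Gamma_i$ be the further time needed for $H_i$ drops to land on $i$. The $\Gamma_i$ and the increments $\tau_i-\tau_{\mathrm{parent}}$ are all independent, and the increments are exponential with rates $A_i$. Hence $4^k\tau_i$ is distributed as the first $K-k$ terms of

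$$S=\sum_{j\ge0}4^{-j}e_j ,$$

where the $e_j$ are independent unit exponentials. In particular $\langle\tau_i\rangle\le\frac43 4^{-k}$. Define

$$\theta_i=\tau_i+\Gamma_i=h-\sqrt h\,2^{-k}X_i+\tau_i .\tag{3}$$

The $X_i$ are independent, have mean $0$ and variance $1$, and become Gaussian as $k\to\infty$. Note that $t_c=\theta_o$. We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function.

Let $f_i$ be the first failure of $i$ after $\tau_i$, and $\theta_i^*$ the smallest $\theta$ among the ancestors of $i$. A failure in $(\tau_i,\theta_i)$ must be triggered, by a failure of the parent later than $\tau_i$. Induction from $o$ downward then gives

$$\min(\theta_i,\theta_i^*)\le f_i\le\theta_i,\qquad f_i\ \text{is spontaneous if}\ \theta_i<\theta_i^* .\tag{4}$$

The Gutenberg–Richter law is the first consequence. *The stationary rate of earthquakes of size at least $x$ is*

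$$R(x)\asymp3^Kx^{-D/2},\qquad1\le x\le4^K .\tag{5}$$

This corresponds to a density exponent $1+D/2=1.792\ldots$

It suffices to show that every cell breaks spontaneously at a rate $\asymp1$. By (2) this rate is at most $A_i/H_i=1/h$. For the lower bound put $t_k=h-\sqrt h\,2^{-k}>0$. By Chebyshev's inequality, the $j$-th ancestor has $\Gamma\le t_k$ with probability at most $4^{-j}$. So with probability at least $2/3$ all ancestors have $\Gamma>t_k$. Independently, $\theta_i<t_k$ has probability at least $P(\Gamma_i+4^{-k}S<t_k)$. This is positive for each $k$ and tends to $\Phi(-1)$, so it is bounded below. By (4), each cycle contains a spontaneous failure of $i$ with probability at least $c$, and (5) follows.

The temporal laws both rest on one summation over levels. Attach a count $Z_i\ge0$ to each cell, let $\bar Z_k$ be its average over level $k$, and let $y_k$ be a geometric sequence of ratio $2$ or $4$. Suppose that:

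**(a)** $\langle Z_i\rangle\le C\min(1,y_k)$ at level $k$.

**(b)** $\bar Z_k\to\Lambda(y)$ in mean whenever $k\to\infty$, $K-k\to\infty$ and $y_k\to y\in(0,\infty)$, with $\Lambda$ continuous.

Then, for $0<\alpha<1$, as $y_0\to0$ and $y_K\to\infty$,

$$\sum_{k=0}^{K-1}y_k^{-\alpha}\bar Z_k=\sum_{k\in\mathbb Z}y_k^{-\alpha}\Lambda(y_k)+o(1).\tag{6}$$

Here $o(1)$ is a random variable whose mean absolute value tends to zero, so (6) describes individual sequences. To prove (6), note that by (a) the terms with $y_k\notin[1/M,M]$ contribute $O(M^{-\alpha}+M^{\alpha-1})$ in mean to either side. The other terms are bounded in number, and (b) applies to them along subsequences.

To check (b) we shall approximate $Z_i$ in mean by an indicator $J_i$ that involves only the independent variables of $i$ and its $d$ nearest ancestors. Cells with different $d$-th ancestors have independent $J_i$, so the level average of $J_i$ has variance at most $3^{d-(K-k)}\to0$. It is therefore enough to find the limit of $\langle J_i\rangle$ and to show that the approximation error vanishes as $d\to\infty$.

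Aftershocks are the simpler case. Let $N(t)$ be the number of cells $i\ne o$ with $\tau_i\le t$, and $F$ the distribution function of $S$. *As $t\to0$ with $L^2t\to\infty$,*

$$N(t)=3^Kt^{D/2}\,[V(t)+o(1)],\qquad V(t)=\sum_{k\in\mathbb Z}\frac{F(4^kt)}{(4^kt)^{D/2}},\tag{7}$$

*where $V(4t)=V(t)>0$ and $V$ is not constant.* This is Omori's law in cumulative form, with $p=1-D/2\simeq0.21$.

Take $Z_i=\mathbf 1\{\tau_i\le t\}$, $y_k=4^kt$ and $\alpha=D/2$. The last increment of $\tau_i$ is below $t$ with probability at most $y_k$, which gives (a). For $J_i$, keep only the last $d$ increments. Since the partial sums of $S$ increase to $S$, the error vanishes as $d\to\infty$, and (b) holds with $\Lambda=F$. Equation (7) follows from (6).

The Laplace–Stieltjes transform of $t^{D/2}V(t)$ is

$$\sum_{k\in\mathbb Z}3^{-k}\prod_{l\ge k}\frac1{1+4^{-l}z}.$$

This series converges locally uniformly away from $z=0$ and $z=-4^l$, so it is single-valued around the circle $|z|=2$. A constant $V$ would give a multiple of $z^{-D/2}$, which is not single-valued. Hence $V$ oscillates.

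The decay is faster along the main rupture. Exactly two cells of each level $k<K$ share an edge with $o$. The probability that such a cell breaks in $(t,4t]$ as part of the main cascade is at most $\min(4y_k,4/(3y_k))$. By dominated convergence, the mean number of these aftershocks in $(t,4t]$ tends to

$$2\sum_{k\in\mathbb Z}\,[F(4^{k+1}t)-F(4^kt)]=2 .\tag{8}$$

A constant number per logarithmic interval is Omori's law with $p=1$.

Our main result concerns precursors. Let $\epsilon(\delta)$ be the Benioff strain of the earthquakes that start in cells $i\neq o$ during $[t_c-\delta,t_c)$, and put $y=\delta/\sqrt h$. *As $\delta\to0$ with $L\delta\to\infty$,*

$$\epsilon(\delta)=2\cdot3^K\,y^m\,[W(y)+o(1)],\qquad m=D-1=0.58496\ldots,\tag{9}$$

*where*

$$W(y)=\sum_{k\in\mathbb Z}\frac{\Psi(2^ky)}{(2^ky)^m},\qquad\Psi(y)=\int_0^y\phi(x)\prod_{j\ge1}\Phi(2^jx)\,dx .\tag{10}$$

*Moreover $W(2y)=W(y)>0$ and $W$ is not constant.* This is the law (1) with the cosine replaced by a full periodic function of $\ln\delta$. Its log-frequencies are multiples of $\omega=2\pi/\ln2\simeq9.06$. Neither $m$ nor $W$ depends on $n$.

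Let $Z_i$ be the number of spontaneous failures of $i$ in the window, and take $y_k=2^ky$ and $\alpha=m$. We have $(2/3)^k=(y/y_k)^m$, and $\sqrt{E_k}/2^{k+1}$ increases to $1$. So (9) follows from (6) once (a) and (b) are proved with $\Lambda=\Psi$.

For (a), condition on all drops on the ancestors of $i$. This fixes the window and the failures of the parent, and leaves the drops on $i$ Poissonian. By (2), a drop causes a spontaneous failure when the number of earlier drops since the parent's latest failure is a positive multiple of $H_i$. That number has a Poisson law $\pi$. By unimodality, $\pi$ is at least $\min\{\pi(qH_i),\pi((q+1)H_i)\}$ throughout each interval between consecutive multiples. Summing over $q$ and using Stirling's bound gives

$$\sum_{q\ge1}\pi(qH_i)\le\max_{q\ge1}\pi(qH_i)+H_i^{-1}\le H_i^{-1/2}+H_i^{-1}.$$

Multiplying by $A_i\delta$, we get $\langle Z_i\rangle\le Cy_k$. Also, $Z_i-1$ is at most the number of drops on $i$ in the window divided by $H_i$. Hence $\langle Z_i^2\rangle\le C$, which completes (a).

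For (b), write $X_0$ for $X_i$ and $X_j$ for the variable of the $j$-th ancestor, and set

$$J_i=\mathbf 1\{0<X_0<y_k,\ \ X_j<2^jX_0\ \text{for}\ 1\le j\le d\}.$$

By the central limit theorem, $\langle J_i\rangle$ tends to the integral in (10) with the product cut at $j=d$. This in turn tends to $\Psi$ as $d\to\infty$. To compare $J_i$ with $Z_i$, put $u=\sqrt h\,2^{-k}$ and $\gamma=2^{-d/2}$. By (4), the ancestor that attains $\theta_i^*$ starts a cascade at that time. Consider four conditions.

1. $\tau_i<\gamma u$, and the cascade started at $\theta_i^*$ breaks $i$ within a time $\gamma u$.
2. $\tau_i<h-1$. The times $\theta_i,\theta_i^*$ and the whole window lie in $[h-1,h+1]$, and fewer than $H_i$ drops land on $i$ in this interval.
3. $2^{-j}|X_j|<\gamma$ for all $j>d$.
4. $X_0$ is farther than $3\gamma$ from $0$, from $y_k$, and from $2^{-j}X_j$ for $1\le j\le d$.

Since $\theta_i^*$ is a stopping time, both delays in condition 1 have mean at most $\frac434^{-k}=o(u)$. So condition 1 has probability tending to one. The same holds for condition 2, by (3), Chebyshev's inequality and $H_i\ge8A_i$. Condition 3 fails with probability at most $\sum_{j>d}4^{-j}\gamma^{-2}\le2^{-d}$. Condition 4 fails with limiting probability at most $6\gamma(d+2)$, because $X_0$ is independent of the other $X_j$ and $\phi\le1$.

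We claim that $Z_i=J_i$ when all four conditions hold. By condition 2 and (4), $f_i$ lies in $[h-1,h+1]$, and it is the only failure that can contribute to $Z_i$.

Suppose first that $X_0>0$ and $X_0>2^{-j}X_j$ for $1\le j\le d$. Conditions 3 and 4 give $X_0-2^{-j}X_j>2\gamma$ for every ancestor. By (3) and condition 1, $\theta_i<\theta_i^*\le t_c$, so $f_i=\theta_i$ is spontaneous. Furthermore $(t_c-\theta_i)/u$ is within $2\gamma$ of $X_0$, while $\delta/u=y_k$. By condition 4, the failure falls in the window exactly when $X_0<y_k$. Thus $Z_i=J_i$.

In the opposite case $J_i=0$, and some ancestor has $2^{-j}X_j-X_0>2\gamma$; if $X_0<0$, take $o$. Ancestors have smaller $\tau$ than $i$, so (3) gives $\theta_i>\theta_i^*+2\gamma u$. By condition 1 the cell breaks before $\theta_i$. Then $f_i$ is triggered and $Z_i=0$, as claimed.

The Cauchy–Schwarz inequality now bounds the limiting value of $\langle|Z_i-J_i|\rangle$ by $C(d\,2^{-d/2})^{1/2}$, which vanishes as $d\to\infty$. This proves (b), and with it (9).

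Sums over scales such as (10) are a familiar source of discrete scale invariance [15], but one must still show that the oscillations do not cancel. We adapt the classical argument for lacunary series. With $Q(z)=\prod_{j\ge1}\Phi(2^jz)$, the derivative of $y^mW(y)$ is

$$U(y)=\sum_{k\in\mathbb Z}(4/3)^k\,\phi(2^ky)\,Q(2^ky).$$

In the sector $|\arg z|<\pi/4$ we have $|\phi(z)|\le(2\pi)^{-1/2}$ and

$$|1-\Phi(z)|=\Big|\int_0^\infty\phi(z+x)\,dx\Big|\le\frac{|\phi(z)|}{\operatorname{Re}z}\le\frac1{|z|}.$$

So $Q$ is analytic in the sector, and $Q(z)=1+O(1/|z|)$ for $|z|\ge1$. It is bounded for $|z|\le1$ as well, since $Q(z)=\Phi(2z)Q(2z)$ and $|\Phi|<1$ near $0$. It follows that $U$ is analytic in the sector and that, uniformly for $|y|\ge1$,

$$U(y)=\sum_{k\ge0}(4/3)^k\phi(2^ky)+O(1).$$

Now take $y^2=4\pi\mathrm i+\kappa$ with $\kappa\downarrow0$. Then $\phi(2^ky)=(2\pi)^{-1/2}e^{-4^k\kappa/2}$, so $U$ diverges. If $W$ were constant, or any finite Fourier sum in $\ln y$, then $U$ would be a finite sum of complex powers of $y$ and would stay bounded. Hence $W$ has infinitely many nonzero harmonics. The argument gives no lower bound on their amplitude.

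The proof of (6) also identifies a correlation length. All but a fraction $O(M^{m-1})$ of the mean strain (9) comes from earthquakes whose linear extent is within a factor $M$ of $\sqrt h/\delta$. In the same way, (7) is dominated by cells of side comparable to $t^{-1/2}$. Defining $\xi$ as this dominant length, we have, around a main shock at $t_c$,

$$\xi\propto(t_c-t)^{-1}\quad(t<t_c),\qquad\xi\propto(t-t_c)^{-1/2}\quad(t>t_c).\tag{11}$$

The exponents differ on the two sides, as was also found in [3] for the maximal extent of cascades. The ranges of validity of (7) and (9) are both $1\ll\xi\ll L$.

The precursors allow a forecast that uses no knowledge of the previous main shock. Put $k=\lfloor K/2\rfloor$ and $w=K2^{-k}$, and keep an alarm on whenever an earthquake of level $k$ has started within the last $w$ units of time. *As $K\to\infty$, the fraction of main shocks caught tends to one, and the fraction of time under alarm tends to zero.*

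For the first statement, apply (b) with $\delta=\sqrt h\,2^{-k}$, which is below $w$ for large $K$. Since $\Psi(1)>0$, such an earthquake starts in $[t_c-w,t_c)$ with probability tending to one. For the second, Chernoff's bound gives $P(\Gamma_i<h-w)\le e^{-K^2/2h}$ and $P(\tau_i>w)\le Ce^{-4^kw/2}$ for each of the fewer than $3^K$ cells of level $k$ or more. By (4), with probability tending to one no cell of level $k$ breaks during $(w,h-w)$. Since $w\to0$ and $t_c\to h$ in mean, the alarm time per cycle tends to zero in mean.

We come finally to the *sandpile rule* of [3]. A cell holding at least $H_i$ particles breaks at once and loses $H_i$ of them. Of these, $A_i$ cross each side and are shared among the cells along that side in proportion to length of contact. The rest are lost. Thus $i$ sends $T_{ij}=\ell_ic_{ij}$ particles to $j$, where $c_{ij}$ is the length of their common boundary. What follows holds whether or not the leftover unit squares are counted as cells.

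This is an Abelian sandpile with toppling matrix $\Delta=\mathrm{diag}(H)-T$. Put $G=\Delta^{-1}$. Let $\mathcal R$ be the set of recurrent states, which are the stable states reachable from the maximal one. We use the following standard facts [16].

- The operators $a_i$, which add a particle at $i$ and relax the system, commute and permute $\mathcal R$. The group they generate acts transitively.
- The stationary law is uniform on $\mathcal R$, and $|\mathcal R|=\det\Delta$.
- A stable state lying above a recurrent state is recurrent.
- A drop at $i$ topples $j$ on average $G_{ij}$ times.

We also use the least action principle [17]: if toppling each cell $v_j$ times, legally or not, leaves all cells below threshold, then $j$ actually topples at most $v_j$ times. Note too that a recurrent state, restricted to a subset of cells, is recurrent for that subset, since particles sent in from outside act as drops.

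*The Gutenberg–Richter law (5) holds for this rule as well.* A drop at $i$ finds the cell full with probability at least $1/H_i$, by the third fact. The resulting cascade has size $0$ or at least $A_i$. Its mean size is at most $1/(4n-4)$, because $G\Delta\mathbf 1=\mathbf 1$ and $(\Delta\mathbf 1)_j\ge(4n-4)A_j$. Markov's inequality then gives

$$\frac{\#\{i:A_i\ge x\}}{4n}\le R(x)\le\frac1{4n-4}\sum_i\min\Big(1,\frac{A_i}x\Big).\tag{12}$$

Both sides are $\asymp3^Kx^{-D/2}$. The exact value behind the measured $1.8\pm0.1$ is therefore $1+\ln3/\ln4$.

For the temporal laws we compare with the *reduced system*, in which $o$ absorbs particles and never breaks. Its quantities carry a prime. This reduction, and the operator $b$ below, are used in [18] for a control problem.

In the reduced system, topple each cell $j$ exactly $qL/(2\ell_j)$ times, with $q$ a positive integer. Every cell then emits $qL/2$ particles per unit of boundary length. Cell $j$ suffers a net loss of at least $2q(n-1)L\ell_j$. The corner cell $o$ has contact length at most $2L$ and gains at most $qL^2$. By least action, from any stable state,

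$$\text{adding at most }2q(n-1)L\ell_j\text{ particles to each }j\ne o\text{ delivers at most }qL^2\text{ to }o.\tag{13}$$

In particular, since $T_{oj}\le L\ell_j$, a drop on $o$ that breaks it leaves it with a load of at most $L^2$.

Write a state as $(\eta,\zeta)$, with $\eta$ the load of $o$. The key property is that

$$\text{for }L^2\le\eta<H_o,\qquad(\eta,\zeta)\in\mathcal R\iff\zeta\in\mathcal R'.\tag{14}$$

To prove it, let $\mathcal S\subset\mathcal R'$ be the set of $\zeta$ that occur in $\mathcal R$. Equivalently, $(H_o-1,\zeta)\in\mathcal R$. Let $b$ be the permutation of $\mathcal R'$ that adds $T_{oj}$ particles to every $j$. A drop on the full cell $o$ turns $\zeta$ into $b\zeta$. So $b\mathcal S\subset\mathcal S$, and hence $b\mathcal S=\mathcal S$. A drop on $i\ne o$ turns $\zeta$ into $b^qa_i'\zeta$ for some $q\ge0$, so $a_i'\mathcal S\subset\mathcal S$. By transitivity $\mathcal S=\mathcal R'$. Finally, for $\zeta\in\mathcal R'$, a drop on $o$ takes $(H_o-1,b^{-1}\zeta)$ to a recurrent state $(\eta_0,\zeta)$ with $\eta_0\le L^2$. All larger loads then give recurrent states, which proves (14).

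Call a main shock *direct* if it is started by a drop on $o$. By (14) and Cramer's rule, each load $\eta$ in that range has probability $|\mathcal R'|/|\mathcal R|=G_{oo}$. Hence $1/H_o\le G_{oo}\le1/(H_o-L^2)$, and direct shocks occur at rate $L^2G_{oo}$. The rate of all main shocks is at most

$$\sum_iA_iG_{io}=G_{oo}\Big(L^2+\sum_{i,j\ne o}A_iG'_{ij}T_{jo}\Big).$$

The last sum is the mean flux into $o$ from the reduced system. Applying (13) over a long time, with $A_j\le L\ell_j/2$, bounds it by $L^2/(4n-4)$. *The fraction of direct main shocks is thus at least $(4n-4)/(4n-3)\ge4/5$.*

For $n=2$ these bounds place the mean cycle between $5.6$ and $8$. With eight levels this is $3.7$ to $5.2\times10^5$ drops on the square. The range brackets the $4.6\times10^5$ reported in [3], which supports our reading of the rule.

There is no Omori divergence on the loading time scale. *At any nonzero lag from a direct main shock, the rate of cascades starting in a cell $j\ne o$ is at most $8/3$ times its stationary value.*

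Let $\mathcal F_j$ be the set of recurrent states in which $j$ is full. The state at a given lag is $g$ applied to the state just before the shock. Here $g$ is a product of the $a_i$, or of their inverses, and is independent of that state because each $a_i$ preserves the uniform law. Split $\mathcal F_j$ into columns of states that differ only in $\eta$. Each column is a segment of an $a_o$-orbit with at most $H_o$ elements, and it ends in $\mathcal F_o\cap\mathcal F_j$. Its image under $g^{-1}$ is again an orbit segment. By (13), visits of an orbit to $\mathcal F_o$ are at least $H_o-L^2>H_o/2$ steps apart, so the image meets $\mathcal F_o$ at most twice. Therefore

$$|\mathcal F_o\cap g^{-1}\mathcal F_j|\le2\,|\mathcal F_o\cap\mathcal F_j|\le2\,|\mathcal R|\,(G_{oo}G_{jj}-G_{oj}G_{jo}).$$

The second inequality uses restriction to the other cells and Jacobi's identity for minors. Dividing by $|\mathcal F_o|=|\mathcal R|G_{oo}$ bounds the conditional rate by $2A_jG_{jj}$. Now $H_jG_{jj}$ is the mean number of visits to $j$ of a walk from $j$ with step probabilities $T_{il}/H_i$. A return takes at least two steps, so it has probability at most $n^{-2}\le1/4$, and $H_jG_{jj}\le4/3$. The stationary rate is at least $A_j/H_j$, which gives the factor $8/3$.

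Before the shock much more is true. *Fix $s<4n-3$. The law of the complete catalogue during the time $s$ preceding a direct main shock is within $Ce^{-cL}$, in total variation, of the law of the catalogue of the stationary reduced system.*

Run the stationary reduced system for a time $s$, and let $Y$ be the number of particles reaching $o$, including drops. Fix $s'$ with $s<s'<4n-3$. By Chernoff's bound, outside an event of probability $Ce^{-cL}$, at most $s'L^2$ drops land on $o$ and at most $4(n-1)L\ell_j$ on each other cell $j$. Then (13) with $q=2$ gives

$$Y\le(s'+2)L^2<H_o-L^2 .\tag{15}$$

Take an initial state $\zeta$ and a sequence of drops for which (15) holds. Start the full system from $(H_o-1-Y,\zeta)$ with the same drops. This state is recurrent by (14). The full system produces the same catalogue and ends with $o$ full. The state has stationary probability $1/|\mathcal R|$, while the event that $o$ is full has probability $|\mathcal R'|/|\mathcal R|$. Its conditional weight is therefore $1/|\mathcal R'|$, exactly its weight in the reduced system. So the law conditioned on a direct shock dominates the reduced law on the event (15), which proves the statement.

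Every cascade has size at most $CL^2$, so the strain in the window has a second moment polynomial in $L$. By Cauchy–Schwarz, the mean strain before a direct main shock is

$$\langle\epsilon(\delta)\rangle=r\,\delta+O(e^{-cL}),\qquad0\le\delta\le s,\tag{16}$$

where $r$ is the strain rate of the reduced system. Thus $m=1$ with no oscillation, for any fixed magnitude cut-off or spatial region. For $n=2$ this covers all windows shorter than $5$ time units, whereas those fitted in [3] reach about $4.6$.

Forecasts from such windows fail accordingly. On the event (15), every starting load in $[L^2,(4n-2-s')L^2)$ reproduces the reduced catalogue, and these loads have total probability at least $c$. Consider an alarm computed from the last $s$ time units of the catalogue. If it is on for a vanishing fraction of the time in the full system, the same is then true in the reduced system. It therefore misses almost all direct shocks. As $L\to\infty$ it catches at most a fraction $1/(4n-3)\le1/5$ of all main shocks.

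These statements concern the sandpile rule as written above. They leave aside the minority of main shocks triggered by other cells, and the breakdowns inside the main cascade, which [3] includes among the aftershocks. They do show that the acceleration reported in [3] cannot be a property of the typical main shock under this rule. We cannot tell whether it came from the fitting procedure [12] or from a difference in implementation.

The two solutions separate the roles of geometry and dynamics. Both rules give the same Gutenberg–Richter exponent, but a fractal network alone does not produce a critical point. Under the reset rule each great earthquake restarts the loading of every fault. All faults then come due after the same mean time, with a spread inversely proportional to their length, so ever larger ones break as $t_c$ approaches. This mechanism needs thresholds proportional to area, as assumed in [3], and none of the positive feedback discussed in [7]: the precursors announce the main shock without causing it. Whether (9) survives stress transfer toward larger faults remains open. In the sense proposed in [3], that of a time-to-failure singularity with a diverging length, criticality does coexist with a self-organized critical state.

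---

[1] P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987); A. Sornette and D. Sornette, Europhys. Lett. **9**, 197 (1989).

[2] C. J. Allègre, J.-L. Le Mouël and A. Provost, Nature **297**, 47 (1982); C. G. Bufe and D. J. Varnes, J. Geophys. Res. **98**, 9871 (1993); D. Sornette and C. G. Sammis, J. Phys. I France **5**, 607 (1995).

[3] Y. Huang, H. Saleur, C. G. Sammis and D. Sornette, Europhys. Lett. **41**, 43 (1998), cond-mat/9612065.

[4] B. Barriere and D. L. Turcotte, Geophys. Res. Lett. **18**, 2011 (1991); Phys. Rev. E **49**, 1151 (1994).

[5] C. G. Sammis and S. W. Smith, Pure Appl. Geophys. **155**, 307 (1999); D. Weatherley and P. Mora, Pure Appl. Geophys. **161**, 2005 (2004).

[6] W. I. Newman, D. L. Turcotte and A. M. Gabrielov, Phys. Rev. E **52**, 4827 (1995); H. Saleur, C. G. Sammis and D. Sornette, J. Geophys. Res. **101**, 17661 (1996); Y. Ben-Zion and V. Lyakhovsky, Pure Appl. Geophys. **159**, 2385 (2002).

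[7] C. G. Sammis and D. Sornette, Proc. Natl. Acad. Sci. USA **99**, 2501 (2002), cond-mat/0107143.

[8] D. Sornette and A. Helmstetter, cond-mat/0112043; A. Helmstetter and D. Sornette, physics/0210130.

[9] M. W. Lee and D. Sornette, cond-mat/9903402.

[10] C. Hoffman, T. Johnson, M. Junge and J. Meisel, arXiv:2605.00207; L. Cattani, L. Chiarini and A. Cipriani, arXiv:2610.32687.

[11] D. Shah, arXiv:2508.01182.

[12] J. L. Hardebeck, K. R. Felzer and A. J. Michael, J. Geophys. Res. **113**, B08310 (2008).

[13] H. J. S. Feder and J. Feder, Phys. Rev. Lett. **66**, 2669 (1991).

[14] A. Gabrielov, V. Keilis-Borok, I. Zaliapin and W. I. Newman, Phys. Rev. E **62**, 237 (2000); A. Tejedor, J. B. Gómez and A. F. Pacheco, Phys. Rev. E **82**, 016118 (2010).

[15] D. Sornette, Phys. Rep. **297**, 239 (1998), cond-mat/9707012.

[16] D. Dhar, Phys. Rev. Lett. **64**, 1613 (1990); A. E. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp and D. B. Wilson, arXiv:0801.3306.

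[17] A. Fey, L. Levine and Y. Peres, J. Stat. Phys. **138**, 143 (2010).

[18] M. C. de Jongh, A. A. Járai, R. J. Boucherie and M. N. M. van Lieshout, arXiv:2611.15549.
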